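\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pen}{\circ \! |\! \circ}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{A Short Proof that Quenched Topology\\ Prevents Complete Adsorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madras proved that a lattice polymer whose topology is chosen at random and then frozen keeps a
positive fraction of its monomers off an attracting surface, however strong the attraction.
This holds for lattice animals, lattice trees, knotted rings and two-dimensional combs.
It fails for combs in higher dimensions, and it fails when the topology is annealed.
We give a short proof of the whole theorem that quotes no pattern theorem.
It rests on one exponential moment bound, obtained by direct counting in each class.
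We also prove in about a page that combs have a growth constant and a limiting annealed free energy.
\end{abstract}

\section{Introduction}

A polymer that is strongly attracted to a surface would like to lie flat in it.
Its topology may forbid this: a site of high degree has a neighbour outside the surface, and
a knot does not fit in a plane. In the \textit{annealed} model of adsorption the polymer avoids
these obstacles by changing its topology. In the \textit{quenched} model of Madras \cite{Ma22},
the topology is copied from a uniformly random polymer and cannot change afterwards.
The main theorem of \cite{Ma22} (Theorem 2.6 there, Theorem \ref{thm.main} below) says which
models adsorb completely in the limit of infinite attraction.

The difficulty is to show that a uniformly random polymer of size $N$ has order $N$ obstacles.
The proof in \cite{Ma22} takes this from earlier work. For trees and animals it uses the pattern
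theorem for lattice clusters \cite{Ma99}. For rings it uses results of Soteros, Sumners and
Whittington \cite{SSW}, which depend on Kesten's pattern theorem \cite{Ke}. For combs it
constructs a growth constant, uses Kesten's theorem to show that this exceeds the
growth constant of self-avoiding walks, and then adapts an estimate of Lipson and
Whittington \cite{LW}. The simplest route to a pattern theorem for walks that we know of is an
unpublished renewal argument of Hammersley, used in \cite{JOSTW} and recently presented and
extended by Grimmett \cite{Gr}.

We count obstacles by a topological invariant $h$, and prove directly that the average of
$t^h$ is exponentially small for some $t<1$. The theorem then follows from Jensen's inequality.
The three cases go as follows.
\\
$\bullet$ For planar combs, two explicit counts are enough. They come down to
$3.03<3.1$, and need no theory of self-avoiding walks and no growth constant.
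\\
$\bullet$ For trees and animals, we insert stars at the sites of a sublattice. Local insertion is the
idea of \cite{Ma99}. Here the weights are chosen so that the binomial theorem does all the counting.
\\
$\bullet$ For rings, we use Hammersley's idea of forbidding the pattern in bridges, the
decomposition of Hammersley and Welsh \cite{HW}, and the tight trefoil of Sumners and
Whittington \cite{SW}. We need only show that one series converges. This removes the prime
bridges, the renewal equation, the bridge constants and the large deviation step that appear
in \cite{Gr}.

Apart from the classical growth constants in Equation (\ref{eq.growth}) and the textbook
properties of 3-colourings in Equation (\ref{eq.tri}), the proof is self-contained.

Section \ref{sec.models} defines the models and states the results. Section \ref{sec.general}
reduces the main theorem to the moment bound, which is proved for branched polymers in
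Section \ref{sec.branched} and for rings in Section \ref{sec.rings}. Section \ref{sec.limits}
is independent of these. It replaces the longest proof in \cite{Ma22}, that of the existence of the
limiting free energy of combs. Section \ref{sec.disc} has some closing remarks.

\section{Lattice Polymers at a Surface}
\label{sec.models}

\subsection{The four classes}

We work in the nearest-neighbour lattice $\mathbb{Z}^d$, $d\geq 2$, with the following
classes $\PP$.
\begin{itemize}
\item \underline{Animals} ($\mathcal{A}$) are finite connected subgraphs.
\item \underline{Trees} ($\mathcal{T}$) are animals without cycles.
\item \underline{Rings} ($\mathcal{R}$) are cycles. For rings we always take $d=3$ and $N$ even.
\item \underline{Combs} ($\mathcal{C}$) are trees of maximum degree at most 3 with two labelled
leaves $\rho_A$ and $\rho_B$, such that the path between them (the \textit{backbone}) contains every
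site of degree 3. The paths hanging from these sites are the \textit{side chains}.
\end{itemize}
The size $N$ is the number of edges for a comb, and the number of sites otherwise.
The \textit{topology} of a ring is its knot type. The topology of any other polymer is its
isomorphism class as a graph, with the two labels in the case of a comb.

Let $\overline{\PP}_N$ be the set of polymers of size $N$ up to translation, and let $w_n$ be the
number of $n$-step self-avoiding walks (SAWs) from the origin in $\mathbb{Z}^3$.
The following limits exist and lie in $[1,\infty)$:
\begin{equation}
\label{eq.growth}
 \lambda=\lim_{N\to\infty}|\overline{\PP}_N|^{1/N}\quad(\PP=\mathcal{A},\mathcal{T}),
 \qquad
 \mu=\lim_{n\to\infty}w_n^{1/n}=\lim_{N\to\infty}|\overline{\mathcal{R}}_N|^{1/N}.
\end{equation}
The first is due to Klarner \cite{Kla} and Klein \cite{Kle}, and $\lambda$ depends on $\PP$ and $d$.
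The second is due to Hammersley and Morton \cite{HM} and Hammersley \cite{Ha}.

We call $x_1$ the \textit{height} of a point $x$. The surface is the hyperplane $x_1=0$.
Let $\PP_N^{\pen}$ be the set of polymers of size $N$ that contain the origin (penetrable surface),
and let $\PP_N^+$ consist of those that also lie in $x_1\geq 0$ (impenetrable surface).
Throughout, $X$ is either $\pen$ or $+$. Each translation class has between 1 and $N+1$ members
in $\PP_N^X$. A comb is a tree with two marked sites, so (\ref{eq.growth}) gives, in all four classes,
a constant $C$ with
\begin{equation}
\label{eq.crude}
 |\PP_N^X|\;\leq\; e^{CN}\qquad(N\geq 1).
\end{equation}

\subsection{Annealed and quenched adsorption}

Let $\sigma(\rho)$ be the number of sites of $\rho$ in the surface, and $u(\rho)$ the number off it.
For a finite nonempty set $\Omega$ of polymers and a real $\beta$, put
\[
 Z(\beta\,|\,\Omega)=\sum_{\rho\in\Omega}e^{\beta\sigma(\rho)},\qquad
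 E_\beta(f\,|\,\Omega)=\frac{1}{Z(\beta\,|\,\Omega)}\sum_{\rho\in\Omega}f(\rho)\,e^{\beta\sigma(\rho)}.
\]
The annealed expectation is $E_\beta(\,\cdot\,|\,\PP_N^X)$. Writing $\PP_N^X[\tau]$ for the
members of $\PP_N^X$ with topology $\tau$, the quenched expectation is
\[
 E^Q_\beta(f\,|\,\PP_N^X)\;=\;\sum_\tau\frac{|\PP_N^X[\tau]|}{|\PP_N^X|}\,
 E_\beta(f\,|\,\PP_N^X[\tau]),
\]
summed over the topologies that occur.

\begin{thm}[Madras \cite{Ma22}, Theorem 2.6]
\label{thm.main}
Let $X$ be $+$ or $\pen$.
\\
(a) For animals, trees and combs with $d\geq 2$, and for rings with $d=3$,
\[
 \lim_{\beta\to\infty}\liminf_{N\to\infty}\frac{E_\beta(\sigma\,|\,\PP_N^X)}{N}\;=\;1 .
\]
(b) For animals and trees with $d\geq 2$, rings with $d=3$, and combs with $d=2$,
\[
 \lim_{\beta\to\infty}\limsup_{N\to\infty}\frac{E^Q_\beta(\sigma\,|\,\PP_N^X)}{N}\;<\;1 .
\]
(c) For combs with $d\geq 3$,
\[
 \lim_{\beta\to\infty}\liminf_{N\to\infty}\frac{E^Q_\beta(\sigma\,|\,\mathcal{C}_N^X)}{N}\;=\;1 .
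\]
\end{thm}

To define the invariant $h$ for rings, recall that a \textit{Fox 3-colouring} of a knot diagram assigns
an element of $\mathbb{Z}/3\mathbb{Z}$ to each arc so that the three colours at each crossing sum
to 0. The number $\mathrm{tri}(K)$ of such colourings depends only on the knot type $K$. It is at
least 3, and for either trefoil and any connected sum we have (see \cite{Pr})
\begin{equation}
\label{eq.tri}
 \mathrm{tri}(\hbox{unknot})=3,\quad \mathrm{tri}(\hbox{trefoil})=9,\quad
 \mathrm{tri}(K\sharp K')=\tfrac13\,\mathrm{tri}(K)\,\mathrm{tri}(K').
\end{equation}
Now define
\[
 h(\rho)\;=\;\begin{cases}
 \hbox{the number of sites of degree at least $2d-1$} & \hbox{for }\mathcal{A},\mathcal{T},\mathcal{C},\\
 \log_3\mathrm{tri}(\rho)-1 & \hbox{for }\mathcal{R}.
 \end{cases}
\]
In each class $h$ is nonnegative and depends only on the topology.

\begin{prop}
\label{prop.moment}
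For each model in Theorem \ref{thm.main}(b), there are $t\in(0,1)$ and $c>0$ such that
\[
 \sum_{\rho\in\overline{\PP}_N}t^{h(\rho)}\;\leq\; e^{-cN}\,|\overline{\PP}_N|
 \qquad\hbox{for all large }N.
\]
\end{prop}
The proof appears in Sections \ref{sec.branched} and \ref{sec.rings}.

\section{Proofs of general bounds}
\label{sec.general}

\begin{lem}
\label{lem.flat}
If $\beta>0$ and $s=\max_{\rho\in\Omega}\sigma(\rho)$, then
$E_\beta(\sigma\,|\,\Omega)\geq s-\beta^{-1}\log|\Omega|$.
\end{lem}
\textbf{Proof:} By Jensen's inequality,
\[
 e^{\beta(s-E_\beta(\sigma|\Omega))}\;\leq\;E_\beta\big(e^{\beta(s-\sigma)}\,\big|\,\Omega\big)
 \;=\;\frac{|\Omega|\,e^{\beta s}}{Z(\beta\,|\,\Omega)}\;\leq\;|\Omega|. \eqno\Box
\]

\begin{lem}
\label{lem.off}
Every polymer $\rho$ satisfies $h(\rho)\leq 2u(\rho)$.
\end{lem}
\textbf{Proof:} Suppose first that $\rho$ is an animal, tree or comb, and let $v$ be a site of degree at
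least $2d-1$. If $v$ is off the surface, charge it to itself. Otherwise only $2d-2$ of its lattice
neighbours are in the surface, so we can charge it to a neighbour in $\rho$ that is off the surface.
No site is charged more than twice.

Now let $\rho$ be a ring, oriented so that it has $k$ upward and $k$ downward edges. Each of these
$2k$ edges has an endpoint off the surface, so $k\leq u(\rho)$. If $k=0$, then $\rho$ is planar and
$h(\rho)=0$. Otherwise, tilt the horizontal stretches slightly so that the height has at most $k$ local
maxima, and take a generic diagram with height as its vertical coordinate. At each crossing the colours
of the two strands above determine those of the two below. Sweeping downwards, we see that a
colouring is determined by its values at the maxima. Hence $\mathrm{tri}(\rho)\leq 3^k$ and
$h(\rho)\leq k$. \hfill$\Box$

\medskip\noindent
\textbf{Proof of Theorem \ref{thm.main}:}
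The derivative of $E_\beta(\sigma\,|\,\Omega)$ in $\beta$ is a variance, and $\sigma\leq N+1$.
So all three limits in $\beta$ exist and are at most 1.

In (a), the set $\PP_N^X$ contains a polymer lying in the surface, namely a straight path or a rectangle.
In (c), so does each $\mathcal{C}_N^X[\tau]$: put the backbone on the $x_2$-axis and point the side
chains in the $x_3$ direction. By Lemma \ref{lem.flat} and (\ref{eq.crude}), the expectations in (a)
and (c) are at least $N(1-C/\beta)$. This proves both parts.

For (b), let $\overline{h}_N=E_0(h\,|\,\PP_N^X)$ be the uniform average of $h$. Jensen's inequality and
Proposition \ref{prop.moment} give, for large $N$,
\[
 t^{\overline{h}_N}\;\leq\;E_0(t^h\,|\,\PP_N^X)\;\leq\;(N+1)\,e^{-cN}.
\]
Thus $\liminf_N \overline{h}_N/N\geq c/\log(1/t)$. Since $h$ is constant on each $\PP_N^X[\tau]$, its
quenched expectation equals $\overline{h}_N$ for every $\beta$. Lemma \ref{lem.off} gives
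$\sigma\leq N+1-h/2$, and therefore
\begin{equation}
\label{eq.final}
 \limsup_{N\to\infty}\frac{E^Q_\beta(\sigma\,|\,\PP_N^X)}{N}\;\leq\;1-\frac{c}{2\log(1/t)}
 \qquad\hbox{for every real }\beta .
\end{equation}
This proves (b). \hfill$\Box$

\section{Properties of branched polymers}
\label{sec.branched}

\subsection{Combs in two dimensions}

\textbf{Proof of Proposition \ref{prop.moment} for combs:}
Here $d=2$, so $h$ is the number of side chains. A topology with $b$ side chains is given by
$2b+1$ positive lengths with sum $N$, so there are $\binom{N-1}{2b}$ of them. Each has at most
$4\cdot 3^{N-1}$ embeddings up to translation, as we see by placing the edges one at a time from
$\rho_A$. With $t=10^{-4}$,
\[
 \sum_{\rho\in\overline{\mathcal{C}}_N}t^{h(\rho)}\;\leq\;4\cdot3^{N-1}\sum_b\binom{N-1}{2b}t^b
 \;\leq\;4\big(3(1+\sqrt t\,)\big)^{N-1}\;=\;4\,(3.03)^{N-1}.
\]

For a lower bound on $|\overline{\mathcal{C}}_N|$ we build combs column by column, as Temperley
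\cite{Te} did for polyominoes. A \textit{column} is a path of $k\in\{1,2,3\}$ sites parallel to the
$x_2$-axis, with one site chosen as its entrance and one as its exit. The two may coincide, except at
the middle site when $k=3$. So there are $1$, $4$ and $8$ columns with $1$, $2$ and $3$ sites.

Given a sequence of columns, use single edges in the $+x_1$ direction to join a new site $\rho_A$
to the first entrance, each exit to the next entrance, and the last exit to a new site $\rho_B$.
No site has degree 4, and each site of degree 3 is an entrance or an exit and so lies on the backbone.
The result is therefore a comb, and it determines the sequence. If the columns have $n$ sites in all,
it has $n+1$ edges. The number $s_n$ of such sequences satisfies $s_0,s_1,s_2\geq 1$ and
\[
 s_n=s_{n-1}+4s_{n-2}+8s_{n-3}\qquad(n\geq 3).
\]
Since $3.1^2+4(3.1)+8=30.01>3.1^3$, induction gives $s_n\geq 3.1^{n-2}$. Hence
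$|\overline{\mathcal{C}}_N|\geq 3.1^{N-3}$, and any positive $c<\log(3.1/3.03)$ will do. \hfill$\Box$

\subsection{Trees and animals}

\textbf{Proof of Proposition \ref{prop.moment} for trees and animals:}
Let $N\geq 2$. Write $|\rho|$ for the number of sites of $\rho$, $S(\rho)$ for the set of its sites in
$3\mathbb{Z}^d$, and $F(\rho)$ for the set of sites in $S(\rho)$ of degree $2d$.
The sublattice $3\mathbb{Z}^d$ has $3^d$ cosets, so we can represent each member of
$\overline{\PP}_N$ by a polymer $\rho$ that contains the origin and has $|S(\rho)|\geq N/3^d$.

To \textit{insert a star} at $v\in S(\rho)$ in an animal, add all $2d$ edges at $v$ together with their
endpoints. In a tree, first orient every edge towards $v$. Then give each lattice neighbour of $v$ an
outgoing edge directly to $v$, in place of its old outgoing edge if it had one. Following outgoing edges
still leads every site to $v$, so the result is a tree. In both cases we lose no site, gain at most $2d$
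sites, and change only edges that touch a lattice neighbour of $v$. There are at most $4d^2$ such edges,
and none of them touches a point of $3\mathbb{Z}^d$ other than $v$.

For $U\subseteq S(\rho)$, let $\rho'$ be obtained by inserting stars at the sites of $U$ in
lexicographic order. Then $\rho'$ contains the origin,
\[
 F(\rho')=F(\rho)\cup U,\qquad N\leq|\rho'|\leq N+2d|U|,
\]
and each pair $(\rho',U)$ comes from at most $L^{|U|}$ polymers $\rho$, where $L=2^{4d^2}$.
Put $\epsilon=1/(2L\lambda^{2d})$. Since $h(\rho)\geq|F(\rho')\setminus U|$, we have
\[
 \lambda^{-N}\,2^{-h(\rho)}\,\epsilon^{|U|}\;\leq\;
 \lambda^{-|\rho'|}\,2^{-|F(\rho')\setminus U|}\,(2L)^{-|U|}
 \;=\;\lambda^{-|\rho'|}\,2^{-|F(\rho')|}\,L^{-|U|}.
\]
Sum over all pairs $(\rho,U)$. On the left, the sum of $\epsilon^{|U|}$ over $U$ is
$(1+\epsilon)^{|S(\rho)|}$. On the right, $L^{-|U|}$ pays for the choice of $\rho$, and
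$2^{-|F(\rho')|}$ pays for the choice of $U\subseteq F(\rho')$. Hence
\[
 \lambda^{-N}(1+\epsilon)^{N/3^d}\sum_{\rho\in\overline{\PP}_N}2^{-h(\rho)}
 \;\leq\;\sum_{n=N}^{(2d+1)N}n\,|\overline{\PP}_n|\,\lambda^{-n}\;=\;e^{o(N)},
\]
by (\ref{eq.growth}). As $|\overline{\PP}_N|=\lambda^Ne^{o(N)}$, the proposition holds with $t=1/2$
and any positive $c<3^{-d}\log(1+\epsilon)$. \hfill$\Box$

\section{Properties of rings}
\label{sec.rings}

\subsection{A tight trefoil}

Let $\Gamma$ be the 18-step SAW of Sumners and Whittington \cite{SW}, which joins the following points
by straight segments:
\[
\begin{array}{l}
 (0,0,0),\ (2,0,0),\ (2,1,0),\ (2,1,2),\ (2,-1,2),\ (2,-1,1),\\[2pt]
 (1,-1,1),\ (1,-1,-1),\ (1,1,-1),\ (1,1,1),\ (1,0,1),\ (3,0,1).
\end{array}
\]
Its ends have heights 0 and 3, and its 17 inner sites have heights 1 and 2.
A \textit{copy} of $\Gamma$ is its image, as a subgraph, under any isometry of the lattice.

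\begin{lem}
\label{lem.tight}
If a ring $\rho$ contains $k$ edge-disjoint copies of $\Gamma$, then $h(\rho)\geq k$.
\end{lem}
\textbf{Proof:}
The inner sites of $\Gamma$ are $\{1\}\times\{-1,0,1\}^2$ together with
$\{2\}\times\{-1,0,1\}\times\{0,1,2\}$ minus the corner $(2,-1,0)$. The union $D$ of the closed unit
cubes centred at these sites consists of two slabs glued along a disc, so it is a ball. A lattice edge
meets $D$ only if it has an inner site as an endpoint. Hence a ring containing $\Gamma$ meets $D$
only in the arc $\Gamma\cap D$.

To identify this knotted arc, extend $\Gamma$ from $(0,0,0)$ in the $-x_2$ direction and from
$(3,0,1)$ in the $+x_3$ direction, and join the two extensions far away. Move the segment from
$(1,1,-1)$ to $(1,1,1)$ slightly in the $-x_2$ direction, and view the curve from above.
There are three crossings, at $(x_2,x_3)=(-1,0)$, near $(1,0)$, and at $(0,2)$. The curve visits them
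twice in this order, passing under, over, under, over, under, over. This is a trefoil.

Edge-disjoint copies in a ring share no inner site, so their balls have disjoint interiors.
Thus $\rho$ is the connected sum of $k$ trefoils and another knot, and (\ref{eq.tri}) gives
$\mathrm{tri}(\rho)\geq 3^{k+1}$. \hfill$\Box$

\subsection{Walks without the trefoil}

Call a SAW \textit{free} if it contains no copy of $\Gamma$. Subwalks, reflections and reversals of free
walks are free. Walks are counted up to translation, and $f_n$ is the number of free $n$-step walks.

\begin{lem}
\label{lem.free}
The series $\sum_{n\geq0}f_n\,\mu^{-n}$ converges.
\end{lem}
\textbf{Proof:}
By a \textit{bridge} we mean a SAW, possibly with no steps, whose first site has its minimum height and
whose last site has its maximum height; ties are allowed. Its \textit{span} is the difference of these
heights. Let $B(z)=\sum_\omega z^{|\omega|}$, summed over free bridges, where $|\omega|$ is the number
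of steps.

(\textit{i}) We first show that $B(1/\mu)<\infty$. For free bridges $\omega^1,\ldots,\omega^k$,
the concatenation
\[
 \omega^1\circ\Gamma\circ\omega^2\circ\Gamma\circ\cdots\circ\omega^k\circ\Gamma
\]
is self-avoiding, because the inner sites of $\Gamma$ lie strictly between the heights of its ends.
For given $k$, each SAW arises in at most $18^k$ ways. Indeed, suppose we know when $\omega^i$ starts,
and let $s$ be the first time from then on at which a copy of $\Gamma$ starts. Since $\omega^i$ is
free and is followed by $\Gamma$, it ends at one of the times $s,\ldots,s+17$. So for $0<z<1/\mu$,
\[
 \big(z^{18}B(z)/18\big)^k\;\leq\;\sum_{n\geq0}w_nz^n\;<\;\infty\qquad\hbox{for every }k.
\]
Hence $B(z)\leq 18z^{-18}$. Letting $z$ increase to $1/\mu$ gives $B:=B(1/\mu)\leq 18\mu^{18}$.

(\textit{ii}) Next we decompose as in \cite{HW}. Let $B_a$ be the contribution to $B$ from bridges of
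span $a$. Consider a free walk that starts at its minimum height. Cut it at its last highest site, cut
the remainder at its last lowest site, and continue alternately until nothing is left. The pieces are
free bridges and reflected free bridges, in alternation. From the second piece on, the spans are
positive and strictly decreasing, because the walk never returns to the height of an earlier cut.
So the sum of $\mu^{-|\omega|}$ over such walks is at most
\[
 B\prod_{a\geq1}(1+B_a)\;\leq\;Be^B.
\]
Any free walk splits at a lowest site into two such walks, the first of them reversed.
Therefore $\sum_nf_n\mu^{-n}\leq(Be^B)^2$. \hfill$\Box$

\medskip\noindent
\textbf{Proof of Proposition \ref{prop.moment} for rings:}
By Lemma \ref{lem.free} there is an $m\geq1$ with $f_m<\mu^m$. Choose $t\in(0,1)$ so small that
$q:=f_m+t\,w_m<\mu^m$. Deleting an edge from a ring leaves an $(N-1)$-step SAW, which determines the
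ring. Cut this walk into $\lfloor(N-1)/m\rfloor$ blocks of $m$ steps and a remainder of fewer than $m$
steps. By Lemma \ref{lem.tight}, $h(\rho)$ is at least the number of blocks that are not free.
Summing over the blocks independently, we get
\[
 \sum_{\rho\in\overline{\mathcal{R}}_N}t^{h(\rho)}\;\leq\;6^m\,q^{\lfloor(N-1)/m\rfloor}.
\]
Since $|\overline{\mathcal{R}}_N|=\mu^Ne^{o(N)}$, any positive $c<\log(\mu/q^{1/m})$ will do.
\hfill$\Box$

\medskip
This completes the proof of Theorem \ref{thm.main}.

\section{Combs: the limiting free energy}
\label{sec.limits}

The following result is the content of Section 4 of \cite{Ma22}. We keep two ideas from that section:
cutting a comb into two combs and a walk, and lifting a comb off the surface. The rest of the argument
there serves to reattach the walk to a comb, by means of bridges confined to tubes. With a generating
function the walk never has to be reattached.

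\begin{thm}[Madras \cite{Ma22}]
\label{thm.comb}
For $d\geq2$, the limit $\lambda_C=\lim_N|\overline{\mathcal{C}}_N|^{1/N}$ exists.
For $X\in\{+,\pen\}$ and every real $\beta$, the limit of $N^{-1}\log Z(\beta\,|\,\mathcal{C}_N^X)$
exists and is finite. It equals $\log\lambda_C$ when $\beta\leq0$.
\end{thm}
\textbf{Proof:}
Let $\beta\geq0$. Let $Y_N$ be the sum of $e^{\beta\sigma}$ over $N$-edge combs that touch the surface
(and lie in $x_1\geq0$ if $X=+$), counted up to translations parallel to the surface. Define $V_N$ in
the same way for $N$-step SAWs, $N\geq 0$. For $N\geq1$,
\[
 1\;\leq\;V_N\;\leq\;Y_N\;\leq\;Z(\beta\,|\,\mathcal{C}_N^X)\;\leq\;(N+1)Y_N .
\]
Put $\ell=\liminf_NY_N^{1/N}$, which is finite by (\ref{eq.crude}).

When we cut a polymer into pieces, we shift each piece that misses the surface until its lowest sites
are in the surface. The total number of sites in the surface does not decrease. At least one piece is
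not shifted, and we can recover the polymer if we know one such piece and how the pieces were joined.
For walks this gives $V_{M+N}\leq2V_MV_N$. By subadditivity, $\lim_NV_N^{1/N}$ exists, and it is at
most $\ell$.

Now take a comb with $N>M\geq1$ edges. List its edges by following the backbone from $\rho_A$ and
running through each side chain as soon as it is reached. After $M$ edges, let $y$ be the last site
reached and $v$ the last backbone site reached. These $M$ edges form a comb with labelled ends $\rho_A$
and $y$. The other edges form a SAW with $i\geq0$ steps starting at $y$ (the unfinished part of the
side chain at $v$, if any) and a comb with labelled ends $v$ and $\rho_B$. There are at most $M+1$
positions for $v$ in the first comb, so
\begin{equation}
\label{eq.cut}
 Y_N\;\leq\;3(M+1)\,Y_M\sum_{i=0}^{N-M-1}V_i\,Y_{N-M-i}\qquad(N>M).
\end{equation}
Fix $0<z<1/\ell$. Then $V(z):=\sum_iV_iz^i$ is finite, and $Y_Mz^M$ decays exponentially along a
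subsequence. So we can fix $M$ with
\[
 \theta\;:=\;3(M+1)\,Y_M\,z^M\,V(z)\;<\;1 .
\]
By (\ref{eq.cut}), the partial sums $G_n=\sum_{N=1}^nY_Nz^N$ satisfy $G_n\leq G_M+\theta G_n$. They are
therefore bounded, and $\limsup_NY_N^{1/N}\leq1/z$. Letting $z$ increase to $1/\ell$ proves that the
limit exists. The case $\beta=0$ gives $\lambda_C$.

Finally let $\beta<0$. Place a comb with $N-2$ edges so that its minimum height is 1. If it has an edge
at height 1, replace one such edge by a three-edge detour through the surface. If not, its sites at
height 1 are leaves; extend one of them by a step down and a step in the $+x_2$ direction, moving its
label if it has one. The new comb has $N$ edges and exactly two sites in the surface, and it determines
the old one. Hence
\[
 e^{2\beta}\,|\overline{\mathcal{C}}_{N-2}|\;\leq\;Z(\beta\,|\,\mathcal{C}_N^X)\;\leq\;
 (N+1)\,|\overline{\mathcal{C}}_N| ,
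\]
and the limit is $\log\lambda_C$. \hfill$\Box$

\section{Discussion}
\label{sec.disc}

The bound (\ref{eq.final}) is uniform in $\beta$ and $X$. For planar combs it is also explicit: its
right side can be taken to be $0.999$.

For rings, \cite{Ma22} measures complexity by the crossing number. That invariant can grow faster than
the length of a lattice knot \cite{DE}, so it is not bounded by a multiple of $u(\rho)$. The
3-colourings avoid this problem. They serve as an elementary substitute for the bridge number, which is
among the measures of complexity studied in \cite{SSW}.

Our argument does not decide whether the limiting quenched free energy exists, or whether quenched
trees and animals have a finite adsorption transition. Both questions are raised in \cite{Ma22}.

\end{document}
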